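\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcX}{\mathcal{X}}

\title[Polychromatic Colorings of $k$-Sets]{Polychromatic Colorings of
  $k$-Sets, the Erd\H{o}s--Rosenfeld Problem, and Odd Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Erd\H{o}s and Rosenfeld asked whether the $k$-subsets of a $2k$-set
  can be colored with $k+1$ colors so that every $(k+1)$-set contains
  all colors.  We settle the asymptotic form of this problem by showing
  that $(1-o(1))k$ colors are possible.  It follows that the domatic
  numbers of odd graphs and middle levels graphs are asymptotic to
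  their degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A coloring of the $k$-subsets of an $n$-set is \emph{polychromatic} if
each $(k+1)$-subset contains a $k$-subset of every color.  For
$1\leq k<n$, let $c(n,k)$ be the greatest number of colors in such a
coloring.  Thus, $c(n,k)\leq k+1$, and merging colors gives
polychromatic colorings with any smaller number of colors.  For fixed
$k$, the function $c(n,k)$ is nonincreasing in $n$, and by Ramsey's
theorem it is eventually $1$.  We have $c(n,k)=k+1$ if and only if the
Johnson graph $J(n,k)$ has chromatic number $k+1$; in that case, the
complements of the sets in each color class form a Steiner system
$S(n-k-1,n-k,n)$.

The following problem is due to P.~Erd\H{o}s and M.~Rosenfeld; it is
Problem~835 in T.~Bloom's collection~\cite{bloom}.

\begin{prob}\label{prob:er}
  Is $c(2k,k)=k+1$ for some $k>2$?
\end{prob}

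The known results on this problem are negative.  Equality fails for
$3\leq k\leq 8$, and J.~Ma and Q.~Tang showed that it fails whenever
$k+1$ is composite (see~\cite{bloom}).  These results exclude only the
value $k+1$, so they leave open the asymptotic form of the problem.

\begin{prob}\label{prob:asy}
  Is $c(2k,k)=(1-o(1))k$?
\end{prob}

This can be cast in terms of domination.  The \emph{domatic number} of
a graph is the greatest number of parts in a partition of its vertices
into dominating sets; for the \emph{total domatic number}, each vertex
must have a neighbor in every part.  The \emph{odd graph} of degree
$k+1$ has the $k$-subsets of a $(2k+1)$-set as its vertices, with
disjoint sets adjacent, so its total domatic number is $c(2k+1,k)$.
U.~Feige, M.~Halld\'orsson, G.~Kortsarz, and
A.~Srinivasan~\cite{fhks} proved that $d$-regular graphs have domatic
number at least $(1-o(1))d/\ln d$.  B.~Chen, J.~H.~Kim, M.~Tait, and
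J.~Verstra\"ete~\cite{cktv} proved the same for the total domatic
number and showed that the bound is sharp for general regular graphs.
It follows that
\begin{equation}\label{eq:old}
  (1-o(1))\frac{k}{\ln k}\leq c(2k+1,k)\leq c(2k,k)\leq k+1.
\end{equation}
We know of no better lower bound in the literature.

More is known about a single color class.  Such a class is a
\emph{Tur\'an $(n,k+1,k)$-system}, and counting shows that it has at
least $\binom{n}{k}/(k+1)$ members.  O.~Pikhurko~\cite{pik}
constructed Tur\'an systems that are within a constant factor of this
bound, and J.~Gao, P.~Kuang, O.~Pikhurko, and Y.~Wang~\cite{gkpw}
lowered the constant.  An affirmative answer to
Problem~\ref{prob:asy} needs, for $n=2k$, both that this factor be
$1+o(1)$ and that nearly all $k$-sets can be partitioned into such
systems.  (Disjoint systems were studied, in the complementary language
of covering designs, by T.~Etzion~\cite{etzion}.)

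We answer Problem~\ref{prob:asy} affirmatively.  Indeed,
Theorem~\ref{thm:main} gives $c(n,k)=(1-o(1))k$ whenever $n/k$ is
bounded.  We do not decide Problem~\ref{prob:er}.

In Section~\ref{sec:few}, we color the $k$-sets with $k+o(n)$ colors so
that every $(k+1)$-set contains all but $o(n)$ of them.  We use the
modular sums of R.~Graham and N.~Sloane~\cite{gs}, combined as in the
concatenated codes of K.~Phelps~\cite{phelps} and of G.~Kabatianskii
and V.~Panchenko~\cite{kp}.  We also use partitions into Preparata
codes, which T.~Etzion and G.~Greenberg~\cite{eg} applied to covering
codes of radius two.  The main step, Lemma~\ref{lem:step}, moves a
small proportion of the $k$-sets into the gaps that such codes leave.
In Section~\ref{sec:poly}, we supply the missing colors.  That argument
adapts to colorings the recursion on initial segments in~\cite{pik},
which is related to a construction of J.~Cooper, R.~Ellis, and
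A.~Kahng~\cite{cek}.

We write $[n]$ for $\{1,2,\ldots,n\}$ and $\partial Y$ for
$\{Y-y\,:\,y\in Y\}$.  Given a coloring, $Y$ \emph{misses} a color if
no member of $\partial Y$ has that color.  The number of
\emph{repeats} of a map $f$ on a family $\mcF$ is $|\mcF|-|f(\mcF)|$;
this number cannot increase when we pass to a subfamily.  We identify
$\Z_q$ with $\{0,1,\ldots,q-1\}$, and $e_i$ denotes the $i$-th unit
vector.

\section{Colorings with Few Repeats}\label{sec:few}

We need three standard probabilistic facts.  The first is the symmetric
local lemma (see~\cite{as}), applied with the observation that a
$(k+1)$-subset of $[n]$ shares $k$ elements with fewer than $n^2$
others.

\begin{lemma}\label{lem:lll}
  Make an independent random choice for each $k$-subset of $[n]$.
  Suppose that for each $(k+1)$-subset $Y$ we have an event, of
  probability at most $1/(en^2)$, that is determined by the choices on
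  $\partial Y$.  Then some outcome avoids all of these events.
\end{lemma}

The second is McDiarmid's inequality~\cite{mcd}: if changing any one of
at most $n$ independent choices changes a function by at most $1$, then
the function exceeds its mean by $x$ or more with probability at most
$e^{-2x^2/n}$.  The third is Hoeffding's inequality for sampling
without replacement~\cite[Section~6]{hoef}, in the following form.  Let
$\Omega$ be partitioned into sets of size $R$, and form $H$ by taking
an independent, uniformly random $\rho R$-subset of each.  Then, for
each $U\subseteq\Omega$,
\begin{equation}\label{eq:hoef}
  \Pr\bigl(\,\bigl||U\cap H|-\rho|U|\bigr|>x|\Omega|\,\bigr)
  \leq 2e^{-2x^2|\Omega|}.
\end{equation}

From coding theory we need the following result~\cite{zzs,bvlw}.  If
$M\geq 16$ is a power of $4$, then the extended Hamming code of length
$M$ can be partitioned into $M/2$ codes of minimum distance $6$.  The
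words of either parity form $M$ cosets of the extended Hamming code.
Thus, there is a map $\phi:\F_2^M\to[M^2/2]$ that takes different
values on any two words at distance $2$ or $4$.

The next lemma gives maps that locate one or two changes.  Fix a vector
$d=(d_1,\ldots,d_m)$ of positive integers.  A \emph{state} is a pair
$(x,u)$ with $x\in\Z^m$ and $u\in\prod_l\Z_{d_l}$.  An
\emph{$i$-successor} of $(x,u)$ is a state $(x-e_i,u')$ with $u'_l=u_l$
for all $l\ne i$.  An \emph{$\{i,j\}$-successor} is a state
$(x-e_i-e_j,u')$ with $u'_l=u_l$ for all $l\ne i,j$.

\begin{lemma}\label{lem:checks}
  Let $D<M\leq p$, where $M\geq 16$ is a power of $4$ and $p$ is prime.
  Assume that $d_l\leq D$ for all $l$ and that
  $\sum_l d_l\leq (M-D)(p-D)$.  Then there are a partition of the
  indices into groups of size at most $p$, and maps $\Psi_1$ and
  $\Psi_2$ from the states to $[Mp]$ and $[M^2p^2/2]$, respectively,
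  for which, for each state,
  \begin{enumerate}
  \item[(a)] $\Psi_1$ is injective on the set of its $i$-successors,
    taken over all $i$, and
  \item[(b)] $\Psi_2$ is injective on the set of its
    $\{i,j\}$-successors, taken over all $i$ and $j$ that are in
    different groups.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For each $\delta\in[D]$, split the indices $l$ with $d_l=\delta$ into
  groups of size $\lfloor p/\delta\rfloor$ and at most one smaller
  group.  The sum of $d_l$ over a full group exceeds $p-D$, so there
  are at most $M$ groups.  Label them with distinct elements of $\Z_M$.
  For a group $g$ with value $\delta$, give its members $l$ distinct
  numbers $\nu_l\in\Z_{\lfloor p/\delta\rfloor}$, and set
  \begin{equation*}
    x_g=\sum_{l\in g}x_l,\qquad
    G_g=\delta\Bigl(\sum_{l\in g}\nu_lx_l \bmod \lfloor
    p/\delta\rfloor\Bigr)+\Bigl(\sum_{l\in g}u_l\bmod\delta\Bigr).
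  \end{equation*}
  Thus, $0\leq G_g<p$.  For unused labels $g$, set $x_g=G_g=0$.  If we
  know a state, and we know that $i\in g$, then the value of $G_g$ on
  an $i$-successor determines both $i$ and $u'_i$.  Define
  \begin{align*}
    \Psi_1(x,u)&=\Bigl(\sum_g g\,x_g\bmod M,\ \sum_gG_g\bmod p\Bigr),\\
    \Psi_2(x,u)&=\Bigl(\phi\bigl((x_g\bmod 2)_{g\in\Z_M}\bigr),\
    \sum_gG_g\bmod p,\ \sum_g g\,G_g\bmod p\Bigr).
  \end{align*}
  In (a), the first entry of $\Psi_1$ gives the group $g$ of $i$, and
  the second then gives $G_g$.  In (b), the first entry of $\Psi_2$
  gives the pair $\{g,g'\}$ of groups of $i$ and $j$.  The other two
  entries then give $G_g$ and $G_{g'}$ since $g\not\equiv g'\pmod p$.
\end{proof}

For the induction, we need colorings in which one coordinate of the
color is evenly distributed.  For $\gamma,\eta>0$, let
$P(\gamma,\eta)$ be the following statement.  For every positive
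integer $B$ and every $\epsilon>0$, if $n$ is large enough, then for
each $k$ with $0\leq k\leq n$ there is a coloring of the $k$-subsets of
$[n]$ by $[B]\times\bigl[\lceil (k+\gamma n)/B\rceil\bigr]$ in which,
for each $(k+1)$-subset $Y$,
\begin{enumerate}
\item[(P1)] each element of $[B]$ is the first coordinate of the color
  of at most $(k+1)/B+\epsilon n$ members of $\partial Y$, and
\item[(P2)] there are at most $\eta n$ repeats on $\partial Y$.
\end{enumerate}

\begin{lemma}\label{lem:base}
  For each $\eta>0$, the statement $P(4^{1/\eta},\eta)$ holds.
\end{lemma}

\begin{proof}
  Color the $k$-sets uniformly and independently.  For a given $Y$,
  condition (P1) fails with probability at most $Be^{-2\epsilon^2n}$.
  If we reveal the colors on $\partial Y$ one at a time, then each
  repeats an earlier one with conditional probability at most
  $4^{-1/\eta}$.  Thus, (P2) fails with probability at most
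  $2^n4^{-n}$.  Now apply Lemma~\ref{lem:lll}.
\end{proof}

The next lemma saves order $n/T$ colors at the cost of only order
$n/T^2$ repeats.  To do this, we split $[n]$ into blocks and combine
colorings of the blocks.  For certain sets, called early, the color
ignores the elements in one block.  Other sets $X$, called late, get no
colors of their own, and must reuse those of early sets.  We arrange
that, in $\partial(X\cup y)$, the only early sets that compete with $X$
ignore the block that contains $y$.  Therefore $X$ has to avoid one set
of colors for each block, rather than one for each $y$, and so many
colors remain available to it.

\begin{lemma}\label{lem:step}
  Let $\gamma,\eta>0$, let $T\geq 2$ be an integer, and set
  $h=\gamma/(2+2\gamma)$.  If $P(\gamma,\eta)$ holds, then so does
  \begin{equation*}
    P\Bigl(\gamma\Bigl(1-\frac{h}{T}\Bigr),\
    \eta+\frac{10(1+\gamma)}{hT^2}\Bigr).
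  \end{equation*}
\end{lemma}

\begin{proof}
  Let $B$ and $\epsilon$ be given.  Choose integers
  \begin{equation*}
    D,\quad M,\quad m,\quad N,\quad E,\quad 1/\epsilon',\quad n,
  \end{equation*}
  in this order, each large in terms of $\gamma,\eta,T,B,\epsilon$, and
  its predecessors, with $M$ a power of $4$ and $m$ prime.  In this
  proof, $o(1)$ denotes a quantity that these choices make as small as
  we wish, uniformly in $k$.

  \medskip
  \noindent\emph{Blocks and tags.}
  Partition $[n]$ into blocks $V_l$, for $l\in\F_m$, of size at most
  $n'=\lceil n/m\rceil$.  Set $\lambda=(1+\gamma)n'/(D-1)$.  For
  $0\leq x\leq n'$ and $\alpha\in\Z_N$, let
  \begin{equation*}
    d_\alpha(x)=\Bigl\lceil\frac{x+\gamma n'}{\lambda}
    +\frac{\alpha}{N}\Bigr\rceil,
  \end{equation*}
  so $1\leq d_0(x)\leq d_\alpha(x)\leq D$.  Let $\Pi$ be the set of
  $2$-subsets of $\F_m$, and set
  \begin{equation*}
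    A=m\,B\,N\,D\,TE\,2^{|\Pi|}\qquad\text{and}\qquad
    R=\lceil\lambda/A\rceil.
  \end{equation*}
  For each $x$, apply $P(\gamma,\eta)$ with $n'$, $x$, $A\,d_0(x)$, and
  $\epsilon'$ in place of $n$, $k$, $B$, and $\epsilon$, and restrict
  the coloring to each block.  This gives each $x$-subset of a block a
  \emph{tag}
  \begin{equation*}
    a=(s,b,\alpha,\zeta,t,\omega,u)\in
    \F_m\times\Z_B\times\Z_N\times\Z_D\times\Z_{TE}\times
    \F_2^{\Pi}\times\Z_{d_0(x)}
  \end{equation*}
  and a number $z\in\Z_R$.  Let $Z$ be a nonempty subset of a block.
  By (P2), the map $(a,z)$ has at most $\eta n'$ repeats on
  $\partial Z$.  From (P1) we get the following two statements.
  \begin{enumerate}
  \item[(A)] A set that consists of a proportion $\theta$ of the
    possible tags is used by at most $\theta|Z|+o(1)n'$ members of
    $\partial Z$.
  \item[(B)] Each tag is used by at most $(1-h)R$ members of
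    $\partial Z$.
  \end{enumerate}
  For (B), note that if $x=|Z|-1$, then
  \begin{equation*}
    \frac{x+1}{A\,d_0(x)}\leq R\,\frac{x+1}{x+\gamma n'}
    \leq \bigl(1-2h+o(1)\bigr)R.
  \end{equation*}

  Now fix $k$ and set $S=(k+\gamma mn')/\lambda$.  Then
  \begin{equation}\label{eq:S}
    2hm(D-1)\leq S\leq m(D-1)\qquad\text{and}\qquad
    ARS=(1+o(1))(k+\gamma n).
  \end{equation}
  Let $p$ be the least prime with $(M-D)(p-D)\geq S+2m$.  We have
  $p\geq M$ and, by the prime number theorem, $Mp=(1+o(1))S$.  In
  particular, $p/m\leq 2D/M=o(1)$.  For each vector
  $d\in[D]^{\F_m}$ whose sum is at most $S+2m$, fix groups and maps
  $\Psi_1,\Psi_2$ as in Lemma~\ref{lem:checks}.

  \medskip
  \noindent\emph{Partners and roles.}
  For $X\subseteq[n]$, let $w_l=|X\cap V_l|$, and let
  $a_l=(s_l,b_l,\alpha_l,\zeta_l,t_l,\omega_l,u_l)$ and $z_l$ be the
  tag and the number of $X\cap V_l$.  For $j\in\F_m$, set
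  \begin{equation}\label{eq:f}
    f_X(j)=\sum_{l\in\F_m}\bigl((l-j)s_l+l^2w_l\bigr)\in\F_m.
  \end{equation}
  Let $|X|=k$.  If $\sum_ls_l=0$, then we will color $X$ arbitrarily.
  Otherwise $f_X$ has a unique root $j$, which we call the
  \emph{partner} of $X$.  In that case, define $b(X)$, $\alpha(X)$,
  $\zeta(X)$, $t(X)$, and $z(X)$ by summing $b_l$, $\alpha_l$,
  $\zeta_l$, $t_l$, and $z_l$, in their respective cyclic groups, over
  all $l\ne j$.  The \emph{key} of $X$ is
  $\bigl(j,(a_l)_{l\ne j}\bigr)$.  Let $d(X)$ be the vector with
  entries $d_l=d_{\alpha(X)}(w_l)$.  Its sum lies between $S$ and
  $S+2m$; for $X$, we always use the groups and maps that belong to
  $d(X)$.  We say that $X$ is
  \begin{itemize}
  \item \emph{plain} if $\zeta(X)\geq d_j$,
  \item \emph{early} if $\zeta(X)<d_j$ and $t(X)\geq E$, and
  \item \emph{late} if $\zeta(X)<d_j$ and $t(X)<E$.
  \end{itemize}

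  Let $X$ be plain.  List lexicographically the at most $mD-S$ pairs
  $(l,\zeta)$ with $d_l\leq\zeta<D$, and let $\iota$ be the position of
  $(j,\zeta(X))$ in this list.  Give $X$ the color
  \begin{equation*}
    \Bigl(b(X),\ \alpha(X),\ \Psi_1(w,u),\ \iota,\
    \sum_{l\ne j}\omega_l,\ t(X),\ z(X)\Bigr).
  \end{equation*}

  Let $X$ be early or late.  Obtain $\hat u$ from $u$ by replacing
  $u_j$ by $\zeta(X)$.  Define $\hat\omega\in\F_2^\Pi$ by
  \begin{equation}\label{eq:omega}
    \hat\omega(e)=\sum_{l\ne j}\omega_l(e)\ \text{ if } j\notin e,
    \qquad
    \hat\omega(e)=\theta_i+\sum_{l\ne i,j}\omega_l(e)\ \text{ if }
    e=\{i,j\}.
  \end{equation}
  Here $\theta_i=1$ if either $X$ is early and $i<j$, or $X$ is late
  and $j<i$; otherwise $\theta_i=0$.  The \emph{stem} of $X$ is
  \begin{equation*}
    \Bigl(b(X),\ \alpha(X),\ \Psi_2(w-e_j,\hat u),\ \hat\omega,\
    \sum_{l\ne j}\omega_l(\{l,j\})\Bigr).
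  \end{equation*}
  The color of $X$ will be its stem together with an element of
  \begin{equation*}
    \Omega=\{E,E+1,\ldots,TE-1\}\times\Z_R.
  \end{equation*}
  We regard these colors as distinct from those of plain sets.  For
  each possible key $K$ we will choose a permutation $\pi_K$ of $\Z_R$.
  An early set $X$ with key $K$ gets the element
  $\bigl(t(X),\pi_K(z(X))\bigr)$ of $\Omega$.  Late sets are treated
  below.

  There are $BN2^{|\Pi|}(Mp)^2$ possible stems.  By (\ref{eq:S}), the
  number of possible colors is therefore at most
  \begin{align*}
    \frac{AR}{mD}\Bigl((mD-S)Mp+\Bigl(1-\frac1T\Bigr)(Mp)^2\Bigr)
    &\leq(1+o(1))\,ARS\Bigl(1-\frac{S}{mDT}\Bigr)\\
    &\leq(1+o(1))(k+\gamma n)\Bigl(1-\frac{2h}{T}\Bigr).
  \end{align*}
  This is at most $k+\gamma(1-h/T)n$, and the colors are divided
  equally among the $B$ values of the first coordinate, as required.

  \medskip
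  \noindent\emph{Regular sets.}
  Fix a $(k+1)$-set $Y$ and let $v_l=|Y\cap V_l|$.  A set $X=Y-y$ has
  \emph{direction} $i$ if $y\in V_i$.  For such a set, (\ref{eq:f})
  gives
  \begin{equation}\label{eq:dir}
    f_X(j)=f_Y(i)-i^2-(j-i)\sum_ls_l,
  \end{equation}
  where the $s_l$ are those of $X$.  Call $i$ \emph{exceptional} if
  $f_Y(i)=i^2$.  Since $f_Y$ has degree at most one, at most two
  directions are exceptional.  Call $\alpha\in\Z_N$ \emph{steady} if
  $d_\alpha(v_l)=d_\alpha(v_l-1)$ for all $l$ with $v_l>0$.  Since
  $\lambda>N$, each $l$ rules out at most one $\alpha$.  We say that
  $X\in\partial Y$ is \emph{regular} if its direction is not
  exceptional, it has a partner, $\alpha(X)$ is steady, and its
  direction and its partner are in different groups.  If $\alpha(X)$ is
  steady, then $d(X)$ depends only on $Y$ and $\alpha(X)$.

  Let $i$ be a direction that is not exceptional, and let the tag of
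  $X\cap V_i$ run over all possible values.  We have $\sum_ls_l=0$ for
  a proportion $1/m$ of them.  By (\ref{eq:dir}), over the others the
  triple consisting of the partner, $\alpha(X)$, and $b(X)$ is
  uniformly distributed on $(\F_m-\{i\})\times\Z_N\times\Z_B$.  Thus,
  the proportion of tags for which $X$ is not regular is at most
  $1/m+m/N+p/(m-1)=o(1)$.  By (A), only $o(1)n$ members of $\partial Y$
  are not regular.  Likewise, each value of $b(X)$ occurs on at most
  $(k+1)/B+o(1)n$ members of $\partial Y$, so (P1) holds.

  \medskip
  \noindent\emph{Recovering tags from colors.}
  We make two observations about stems.  To each regular early or late
  set in $\partial Y$, assign an ordered pair: (direction, partner) if
  it is early, and (partner, direction) if it is late.
  \begin{enumerate}
  \item[(C)] Regular members of $\partial Y$ that have the same stem
    have the same ordered pair.
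  \end{enumerate}
  Indeed, the stem gives $\alpha$, and so $d$.  If the ordered pair is
  $(i,j)$, then $\Psi_2$ is evaluated at an $\{i,j\}$-successor of the
  state $(v,u)$ of $Y$, so Lemma~\ref{lem:checks} gives $\{i,j\}$.  In
  the formula for $\hat\omega(\{i,j\})$ in (\ref{eq:omega}), the sum
  depends only on $Y$, and the other term is $1$ if and only if $i<j$.
  This proves (C).
  \begin{enumerate}
  \item[(D)] Let $X$ and $X'$ be $k$-sets that are both early or both
    late, with the same vector $w$, the same partner $j$, the same
    stem, and $t(X)=t(X')$.  If they agree outside $V_i\cup V_j$, where
    $i$ and $j$ are in different groups, then they have the same key.
  \end{enumerate}
  We must show that $a_i$ is the same for both.  The equation
  $f_X(j)=0$ does not involve $s_j$, and it determines $s_i$.  The
  value of $\Psi_2$ determines $u_i$ and $\zeta(X)$.  The sums $b(X)$,
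  $\alpha(X)$, $\zeta(X)$, and $t(X)$ then determine $b_i$, $\alpha_i$,
  $\zeta_i$, and $t_i$.  Finally, $\hat\omega$ determines
  $\omega_i(e)$ for all $e\ne\{i,j\}$, and the last entry of the stem
  determines $\omega_i(\{i,j\})$.  This proves (D).

  By (C) and (D), two regular early members of $\partial Y$ with the
  same color have the same direction $i$ and the same key, and hence
  the same pair $(a_i,z_i)$.  The same conclusion holds for regular
  plain sets.  For those, $\Psi_1$ gives $i$ and $u_i$, and $\iota$
  gives $\zeta(X)$ and the partner, and so $s_i$; the sums give the
  rest of $(a_i,z_i)$.  Therefore, for any choice of the permutations,
  \begin{enumerate}
  \item[(E)] there are at most $\eta mn'$ repeats on the family of
    regular plain and early members of $\partial Y$.
  \end{enumerate}

  \medskip
  \noindent\emph{Colors available to a late set.}
  Let $X$ be a late set with partner $i$ and stem $\kappa$.  For
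  $j\ne i$ and $E\leq t<TE$, let $\mcC$ be the family of early sets
  $X'$ that have partner $j$, stem $\kappa$, and $t(X')=t$, and that
  satisfy
  \begin{equation*}
    X'-V_j=(X-V_j)-y'\quad\text{for some } y'\in X\cap V_i.
  \end{equation*}
  We define a key $K$ and a set $Z\subseteq\Z_R$ of size
  $\lceil hR\rceil$.  If $\mcC$ is nonempty and all of its members have
  the same key, let $K$ be that key, and choose $Z$ disjoint from
  $\{z(X')\,:\,X'\in\mcC\}$; this is possible by (B), applied to
  $X\cap V_i$.  Otherwise, let $Z$ be arbitrary, and let $K$ be any key
  with partner $j$ whose tags outside $\{i,j\}$ are those of $X$ and
  whose coordinates $t_l$ sum to $t$.  Make all of these choices depend
  only on $X-V_j$, $i$, $j$, $\kappa$, and $t$.  Write $K(X,j,t)$ and
  $Z(X,j,t)$ for the results, and set
  \begin{equation*}
    H_j(X)=\bigcup_{E\leq t<TE}\{t\}\times
    \pi_{K(X,j,t)}\bigl(Z(X,j,t)\bigr),\qquad
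    H(X)=\bigcap_{j\ne i}H_j(X).
  \end{equation*}
  Thus, $|H_j(X)|=\rho|\Omega|$, where $\rho=\lceil hR\rceil/R\geq h$.

  Suppose that $X$ is a regular member of $\partial Y$, with direction
  $j$.  By (C), each regular early set $X'\in\partial Y$ with stem
  $\kappa$ and $t(X')=t$ belongs to $\mcC$.  All members of $\mcC$ have
  block sizes $v-e_i$ and the steady value $\alpha(X)$, so their vector
  $d$ is $d(X)$.  By (D), they all have the same key.  Hence
  \begin{enumerate}
  \item[(F)] if $X\in\partial Y$ is regular and late, with stem
    $\kappa$, then no regular early member of $\partial Y$ has a color
    in $\{\kappa\}\times H(X)$.
  \end{enumerate}

  \medskip
  \noindent\emph{Choosing the permutations.}
  Let $\mcX(Y,\kappa)$ be the family of regular late members of
  $\partial Y$ with stem $\kappa$.  By (C), its members have a common
  partner $i$ and a common direction $j_0$.  They agree outside
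  $V_{j_0}$, so the set $H^*=H_{j_0}(X)$ is the same for all of them.
  Write
  \begin{equation*}
    H(X)=H^*\cap W(X),\qquad\text{where }
    W(X)=\bigcap_{j\ne i,j_0}H_j(X).
  \end{equation*}
  Split $\mcX(Y,\kappa)$ into at most $E$ \emph{classes} according to
  $t(X)$.  By (D), the tag on $V_{j_0}$ is constant on each class;
  clearly it differs from class to class.  By (B), each class has at
  most $R$ members.  Set $\tau=h^{m-1}/T$.  For $U\subseteq\Omega$,
  call a class \emph{$U$-bad} if it contains a set $X$ with
  \begin{equation*}
    \bigl||U\cap W(X)|-\rho^{m-2}|U|\bigr|>\tau|\Omega|.
  \end{equation*}
  We claim that the permutations can be chosen so that
  \begin{enumerate}
  \item[(G)] for all $Y$, $\kappa$, and $U$, at most $E/T$ classes of
    $\mcX(Y,\kappa)$ are $U$-bad.
  \end{enumerate}

  Choose the permutations $\pi_K$ uniformly and independently.  For
  fixed $X$, the keys $K(X,j,t)$ are distinct for distinct pairs
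  $(j,t)$.  We may thus apply (\ref{eq:hoef}), with $x=\tau/m$, to the
  $m-2$ sets $H_j(X)$ in turn.  It follows that a given class is
  $U$-bad with probability at most $2mR\,e^{-2\tau^2|\Omega|/m^2}$.  We
  have $|\Omega|\geq(T-1)E\lambda/A$, and $A/E$ does not depend on $E$.
  Hence, for large $n$, this probability is at most $e^{-\beta n}$,
  where $\beta>0$ does not depend on $E$.

  For $j\ne i,j_0$, the key $K(X,j,t)$ includes the tag of
  $X\cap V_{j_0}$.  Different classes therefore use disjoint sets of
  permutations in forming the sets $W(X)$, so they are $U$-bad
  independently.  The probability that more than $E/T$ classes are
  $U$-bad is thus at most $2^Ee^{-\beta En/T}$, which is at most
  $2^Ee^{-2n}$ by the choice of $E$.  Since $|\Omega|\leq n$, there are
  $O(4^n)$ triples $(Y,\kappa,U)$, so the claim follows.  Fix
  permutations that satisfy (G).

  \medskip
  \noindent\emph{Coloring the late sets.}
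  Independently for each late set $X$, complete its color by choosing a
  uniformly random element of $H(X)$.  If $H(X)$ is empty, use any
  element of $\Omega$.  Let $L(Y)$ be the number of regular late
  members of $\partial Y$, minus the number of distinct colors of those
  that have $H(X)\ne\emptyset$.

  Consider one family $\mcX=\mcX(Y,\kappa)$.  For $U\subseteq\Omega$,
  let $r(X,U)=|U\cap H(X)|/|H(X)|$, with $r(X,U)=1$ if $H(X)$ is empty.
  Assume $|U|\leq ER$, so $|U|\leq 2|\Omega|/T$.  If the class of $X$
  is neither $H^*$-bad nor $U$-bad, then
  \begin{equation*}
    |H(X)|\geq\tfrac12\rho^{m-1}|\Omega|\qquad\text{and}\qquad
    |U\cap H(X)|\leq|U\cap W(X)|\leq\frac3T\rho^{m-2}|\Omega|,
  \end{equation*}
  so $r(X,U)\leq 6/(hT)$.  By (G),
  \begin{equation}\label{eq:sum}
    \sum_{X\in\mcX}r(X,U)\leq\frac{2ER}{T}+\frac{6ER}{hT}
    \leq\frac{8ER}{hT}.
  \end{equation}
  Now let $U$ be the random set of all elements that are chosen by
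  members of $\mcX$.  By conditioning on the other choices, we see that
  the probability that either $H(X)$ is empty or another member of
  $\mcX$ makes the same choice as $X$ is at most the mean of $r(X,U)$.
  Summing (\ref{eq:sum}) over all stems and using (\ref{eq:S}) shows
  that the mean of $L(Y)$ is at most
  \begin{equation*}
    BN2^{|\Pi|}(Mp)^2\,\frac{8ER}{hT}
    =\frac{8AR\,(Mp)^2}{mD\,hT^2}
    \leq(8+o(1))\frac{(1+\gamma)n}{hT^2}.
  \end{equation*}
  Changing one choice changes $L(Y)$ by at most $1$.  By McDiarmid's
  inequality and Lemma~\ref{lem:lll}, there is an outcome with
  $L(Y)\leq 9(1+\gamma)n/(hT^2)$ for all $Y$.  By (E) and (F), the
  number of repeats on $\partial Y$ is at most
  $\eta mn'+L(Y)+o(1)n$.  This gives (P2) and completes the proof.
\end{proof}

Iterating Lemma~\ref{lem:step} gives the main result of this section.

\begin{thm}\label{thm:few}
  Let $\delta>0$ and let $n$ be sufficiently large.  For each $k<n$,
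  the $k$-subsets of $[n]$ can be colored with at most $k+1+\delta n$
  colors so that every $(k+1)$-subset contains $k$-subsets of at least
  $k+1-\delta n$ colors.
\end{thm}

\begin{proof}
  It suffices to prove $P(\delta,\delta)$ and take $B=1$.  We may
  assume $\delta<1$.  Let $\gamma_0=4^{2/\delta}$ and
  $h_0=\delta/(2+2\delta)$.  By Lemma~\ref{lem:base},
  $P(\gamma_0,\delta/2)$ holds.  Apply Lemma~\ref{lem:step} repeatedly,
  with one value of $T$, until $\gamma\leq\delta$.  Each application
  has $h\geq h_0$, so there are at most
  $1+T\ln(\gamma_0/\delta)/h_0$ of them.  Each increases $\eta$ by at
  most $10(1+\gamma_0)/(h_0T^2)$.  If $T$ is large, then the total
  increase is at most $\delta/2$.
\end{proof}

\section{Polychromatic Colorings and Domatic Numbers}\label{sec:poly}

The next lemma reserves a small proportion of the $k$-sets and uses
them to supply the colors that are missed.

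\begin{lemma}\label{lem:complete}
  Let $1\leq a<k<n$, and let $N\geq 2$, $q$, and $\mu$ be positive
  integers.  Assume that the $(k-a)$-subsets of $[n]$ can be colored
  from a set of $Nq$ colors so that each $(k-a+1)$-subset misses at
  most $\mu$ colors.  If $c(n,a)\geq 2N^2\mu$, then
  $c(n,k)\geq(N-1)q$.
\end{lemma}

\begin{proof}
  Write the given coloring as $(f_1,f_2)$, with values in
  $\Z_N\times[q]$.  Let $(g_1,g_2,g_3)$ be a polychromatic coloring of
  the $a$-subsets by $\Z_N\times[N\mu]\times[2]$.  We color the
  $k$-subsets by $\Gamma=(\Z_N-\{0\})\times[q]$.  For each
  $(k-a+1)$-set $Z$, fix a list $L(Z)$ of $N\mu$ elements of $\Gamma$,
  with repetitions allowed, that includes each $(x,x')\in\Gamma$ for
  which $Z$ misses some color with second coordinate $x'$.

  For a $k$-set $X$, let $X_0$ consist of its $a$ least elements and
  let $X_1=X-X_0$.  If $f_1(X_1)+g_1(X_0)\ne0$, give $X$ the color
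  \begin{equation*}
    \bigl(f_1(X_1)+g_1(X_0),\ f_2(X_1)\bigr).
  \end{equation*}
  Otherwise, give $X$ the color in position $g_2(X_0)$ of the list
  $L(X_1\cup\{\max X_0\})$.

  Let $Y$ be a $(k+1)$-set, let $Y_0$ consist of its $a$ least
  elements, and let $Y_1=Y-Y_0$.  If $(x,x')\in\Gamma$ is not in
  $L(Y_1)$, then $Y_1-y$ has the color $(x-g_1(Y_0),x')$ for some
  $y\in Y_1$, so $Y-y$ has the color $(x,x')$.

  Now consider the color in position $r$ of $L(Y_1)$.  Let
  $y_1=\min Y_1$ and $Y_0^+=Y_0\cup\{y_1\}$.  There are at least two
  elements $y\in Y_0^+$, one for each value of $g_3$, with
  \begin{equation*}
    g_1(Y_0^+-y)=-f_1(Y_1-y_1)\qquad\text{and}\qquad g_2(Y_0^+-y)=r.
  \end{equation*}
  Choose one with $y\ne y_1$.  For $X=Y-y$ we have $X_0=Y_0^+-y$,
  $X_1=Y_1-y_1$, and $\max X_0=y_1$, so $X$ has the required color.
\end{proof}

Applying this lemma recursively to random colorings already removes the
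logarithm from inequality~(\ref{eq:old}).

\begin{lemma}\label{lem:linear}
  If $n\geq 3$ and $1000(\ln n)^2\leq k<n$, then $c(n,k)\geq k/4000$.
\end{lemma}

\begin{proof}
  We first show that
  \begin{itemize}
  \item[(*)] if $400\max\{q,\ln n\}\leq k'<n$, then the $k'$-subsets of
    $[n]$ can be colored with $2q$ colors so that each $(k'+1)$-subset
    misses at most $q/32$ colors.
  \end{itemize}
  In a uniformly random coloring, a given $(k'+1)$-set misses more than
  $q/32$ colors with probability at most
  $2^{2q}e^{-k'/64}\leq e^{-k'/100}\leq n^{-4}$, so (*) follows from
  Lemma~\ref{lem:lll}.

  Fix $\ell\geq\ln n$.  We prove by induction on $s\geq 0$ that if
  $2^s\leq\ell$ and $1000\cdot2^s\ell\leq k+1\leq n$, then
  $c(n,k)\geq4^s$.  Let $q=4^s$.  If $s\leq2$, then $q/32<1$, so (*)
  with $k'=k$ gives the result.  If $s\geq3$, let
  $a=\lfloor k/2\rfloor$.  Since $a+1\geq(k+1)/2$, induction gives
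  $c(n,a)\geq q/4$.  Also, (*) applies with $k'=k-a$.
  Lemma~\ref{lem:complete}, with $N=2$ and $\mu=q/32$, now gives
  $c(n,k)\geq q$.

  To get the lemma, take $\ell=\sqrt{k/1000}$ and the greatest $s$ with
  $2^s\leq\ell$.
\end{proof}

We can now answer Problem~\ref{prob:asy}.

\begin{thm}\label{thm:main}
  For all $C>1$ and $\epsilon>0$, if $k$ is sufficiently large and
  $k<n\leq Ck$, then
  \begin{equation*}
    (1-\epsilon)k\leq c(n,k)\leq k+1.
  \end{equation*}
  In particular, $c(2k,k)=(1-o(1))k$.
\end{thm}

\begin{proof}
  We may assume $\epsilon<1$.  Let $N=\lceil3/\epsilon\rceil$,
  $a=\lceil k/N\rceil$, and $\delta=1/(20000\,CN^3)$.  Set
  \begin{equation*}
    q=\lceil(k-a+1+\delta n)/N\rceil\qquad\text{and}\qquad
    \mu=\lceil2\delta n\rceil+N.
  \end{equation*}
  By Theorem~\ref{thm:few}, the $(k-a)$-subsets of $[n]$ can be colored
  from a set of $Nq$ colors so that each $(k-a+1)$-subset misses at
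  most $\mu$ of them.  For large $k$, Lemma~\ref{lem:linear} gives
  \begin{equation*}
    2N^2\mu\leq\frac{k}{5000N}+2N^2(N+1)\leq\frac{a}{4000}\leq c(n,a).
  \end{equation*}
  By Lemma~\ref{lem:complete},
  $c(n,k)\geq(N-1)q\geq(1-1/N)(k-a)\geq(1-\epsilon)k$.
\end{proof}

The \emph{middle levels graph} of degree $k+1$ is the inclusion graph
on the $k$-subsets and $(k+1)$-subsets of $[2k+1]$.

\begin{cor}
  The domatic number and the total domatic number of the odd graph of
  degree $k+1$ are both $(1+o(1))k$.  The same holds for the middle
  levels graph.
\end{cor}

\begin{proof}
  In either graph, the total domatic number is at most the domatic
  number, which is at most $k+2$.  For the odd graph, the total domatic
  number is $c(2k+1,k)$.  For the middle levels graph, extend a
  polychromatic coloring of the $k$-sets by giving each $(k+1)$-set the
  color of its complement; then each vertex has neighbors of all
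  colors.
\end{proof}

An \emph{$(n,r,r-1)$-covering} is a family of $r$-subsets of $[n]$ that
has, for each $(r-1)$-subset, a member containing it.  At most $n-r+1$
such coverings can be pairwise disjoint.  Taking complements in
Theorem~\ref{thm:main} shows that this bound is asymptotically sharp,
even when the block size is linear in $n$.

\begin{cor}
  Fix $\delta>0$.  If $1\leq r\leq(1-\delta)n$, then the $r$-subsets of
  $[n]$ can be partitioned into $(1-o(1))(n-r+1)$ families, each of
  which is an $(n,r,r-1)$-covering.
\end{cor}

We end with two limitations.  The parameters in Lemma~\ref{lem:step}
grow very quickly under iteration, so the proof gives only very slow
convergence of $c(2k,k)/k$ to $1$.  Also, the colorings in
Theorem~\ref{thm:few} are not proper colorings of the Johnson graph,
since the color of an early set ignores the elements in one block.
Thus, while the upper bound in (\ref{eq:old}) cannot be lowered by any
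constant factor, our results leave open whether it is attained for some
$k>2$.

\end{document}
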